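\documentclass[10pt,a4paper,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sk}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\gen}{\mathcal L}
\newcommand{\genX}{\mathcal L^X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title{\Large\textsc{\bfseries Fully Modulated Affine Processes}}
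\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider affine processes all of whose parameters are Borel functions of an exogenous process $X$ on a Polish space. If the size of the parameters is locally integrable along the paths of $X$, the joint martingale problem is well-posed exactly when the one for $X$ is. No weaker condition on the size suffices, whatever $X$ may be. This extends a theorem of Kurt and Frey, where only the constant part of the coefficients is modulated, this part is bounded, and $X$ is a Feller process with core $C_c^2$. We obtain a transform formula in terms of Riccati equations with random coefficients, show that it has the product form of Kurt and Frey if and only if the linear part is not modulated, and prove the Feller property without moment conditions.
\end{abstract}

{\small
\noindent\textbf{Keywords} Affine processes $\cdot$ Markov modulation $\cdot$ Martingale problem $\cdot$ Random environment $\cdot$ Generalized Riccati equations

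\noindent\textbf{Mathematics Subject Classification (2020)} 60J25 $\cdot$ 60J35 $\cdot$ 60K37 $\cdot$ 91B70
}

\section{Introduction}

An affine process on $D=\R_+^m\times\R^{n-m}$ is a Markov process $Y$ whose drift, diffusion matrix, jump kernel and killing rate are affine functions of the current state. The coefficients of these functions form an \emph{admissible} parameter $\theta$, which determines the generator $\A^\theta$ of $Y$, see \cite{DFS}. In a Markov-modulated affine process (MMAP) the parameter is a function of an exogenous process $X$, so that the pair $(X,Y)$ is governed by
\[
\gen=\genX+\A^{\theta(x)} .
\]
One may think of a CIR process whose level, speed of mean reversion and volatility vary with the state of the economy.

Regime-switching models of this kind were studied systematically by van Beek, Mandjes, Spreij and Winands \cite{vB}. Kurt and Frey \cite{KF} passed to unbounded generators $\genX$ and to discontinuous coefficients. Their main theorem states that the martingale problem for $\gen$ is well-posed under three restrictions: only the constant part of the affine coefficients depends on $x$; this part is bounded; and $X$ is a conservative Feller process on a subset of $\R^d$ for which $C_c^2$ is a core. For this class they derive the formula
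\begin{equation}\label{eq:product}
\E_{x,y}\big[e^{\ip{u}{Y_t}}\big]=\varphi(t,x;u)\,e^{\ip{\psi(t,u)}{y}} .
\end{equation}

The present paper removes all three restrictions. We let $X$ be given by a martingale problem on a Polish space, and we let $\theta$ be any Borel map into the set of admissible parameters. With $\|\theta\|$ the natural size of a parameter, defined in \eqref{eq:norm}, our only hypothesis is
\begin{equation}\label{eq:I}
\int_0^t\|\theta(X_s)\|\,ds<\infty\quad\text{almost surely, for every }t\ge0. \tag{I}
\end{equation}
It involves no moments of $X$ or of the jump measures, and it is automatic for locally bounded parameters. Under \eqref{eq:I}, \emph{the martingale problem for $\gen$ is well-posed if and only if the one for $\genX$ is} (Theorem~\ref{thm:main}). The hypothesis is optimal: for every $X$ and every function $\kappa\ge0$ that is not locally integrable along $X$, there are parameters of size $\kappa$ for which no solution exists (Theorem~\ref{thm:optimal}). Formula \eqref{eq:product} is replaced by an average of exponential-affine functions (Theorem~\ref{thm:transform}), and \eqref{eq:product} itself holds if and only if the linear part of the coefficients is constant along $X$ (Theorem~\ref{thm:product}). We also prove the Feller property without the boundedness and moment conditions of \cite[Section~5.1]{KF}. As in \cite{KF}, the operator $\gen$ has no mixed terms, so common jumps and correlated noise of $X$ and $Y$ are not treated.

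Instead of approximating $\genX$, we condition on the whole path of $X$. The point to be proved is that \emph{every} solution of the joint problem becomes, under this conditioning, a solution of the time-inhomogeneous affine problem. The martingales attached to $Y$ are orthogonal to those attached to $X$. Used as densities, they therefore leave the martingale problem of $X$, and hence the law of $X$, unchanged. This use of uniqueness is the extremality argument of Jacod and Yor \cite{JY}.

We rely on \cite{DFS} for affine processes with constant parameters and on \cite{EK} for martingale problems. Time-inhomogeneous affine processes were constructed by Filipovi\'c \cite{Fil} for continuous parameters and by Keller-Ressel, Schmidt and Wardenga \cite{KSW} for locally integrable ones; see \cite{FL,LZ} for the branching case with one and two types. We need a version with killing, uniqueness for the martingale problem and measurable dependence on the parameters, so we include a proof. Conditioning on the environment is classical for Markov additive processes \cite{Cin}. Random Riccati equations describe branching processes in L\'evy environments in \cite{HLX}, and martingale problems in a frozen environment appear in \cite{Jam}.

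Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:MP} studies the martingale problem, first in a deterministic and then in a random environment. Section~\ref{sec:main} contains the main theorem, the transform formula and the optimality of \eqref{eq:I}. The product form and the Feller property are the subject of Section~\ref{sec:further}, and Section~\ref{sec:appl} gives two examples from finance.

\section{Setup}\label{sec:setup}

\subsection{Notation and basic concepts}

\paragraph*{Analysis}
Fix $n\ge1$ and $0\le m\le n$. Put $I=\{1,\dots,m\}$, $J=\{m+1,\dots,n\}$ and $I_0=\{0\}\cup I$. For $i\in I$ let $I(i)=I\setminus\{i\}$ and $J(i)=J\cup\{i\}$, and let $I(0)=I$, $J(0)=J$. For $y\in D$ we use the convention $y_0=1$. The truncation function is $\chi_k(\xi)=(\xi_k\wedge1)\vee(-1)$, and $Q_0=[-1,1]^n$. The weights
\[
w_i(\xi)=\sum_{k\in I(i)}\chi_k(\xi)+|\chi_{J(i)}(\xi)|^2,\qquad i\in I_0,\ \xi\in D,
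\]
are at least one outside $Q_0$. The bracket $\ip{\cdot}{\cdot}$ is bilinear on $\C^n$, we write $e_u(y)=e^{\ip uy}$, and
\[
\U=\{u\in\C^n:\re u_I\le0,\ \re u_J=0\},\qquad \U^\circ=\{u\in\U:\re u_i<0\text{ for all }i\in I\}.
\]
Let $D^\Delta$ be the one-point compactification of $D$, with $|\Delta|=\infty$. Functions on $D$, including $e_u$, are given the value $0$ at $\Delta$. The space $C_c^\infty(D)$ consists of the restrictions to $D$ of functions in $C_c^\infty(\R^n)$. Constants $C$ may change from line to line.

\paragraph*{Probability}
Let $E$ be a Polish space. We write $\Sk(S)$ for the Skorokhod space of c\`adl\`ag paths in $S$, and $(X,Y)$ for the coordinate process on $\Sk(E)\times\Sk(D^\Delta)$. Its natural filtration is $(\F^0_t)$, and $(\F_t)$ is the usual augmentation under the measure at hand. The lifetime of $Y$ is $\zeta=\inf\{t:Y_t=\Delta\text{ or }Y_{t-}=\Delta\}$.

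\subsection{Markov-modulated affine processes}

\begin{definition}
A parameter $\theta=(b,\beta,(\alpha_i,\gamma_i,\mu_i)_{i\in I_0})$ is \emph{admissible} if
\begin{itemize}
\item $b\in D$, and $\beta\in\R^{n\times n}$ satisfies $\beta_{IJ}=0$ and $\beta_{ik}\ge0$ for distinct $i,k\in I$;
\item $\alpha_i$ is a symmetric positive semidefinite $n\times n$ matrix with $(\alpha_i)_{I(i)I(i)}=0$, and $\gamma_i\ge0$;
\item $\mu_i$ is a Borel measure on $D\setminus\{0\}$ with $\int w_i\,d\mu_i<\infty$.
\end{itemize}
Its \emph{constant part} is $(b,\alpha_0,\gamma_0,\mu_0)$, the remaining entries form its \emph{linear part}, and its size is
\begin{equation}\label{eq:norm}
\|\theta\|=|b|+|\beta|+\sum_{i\in I_0}\Big(|\alpha_i|+\gamma_i+\int w_i\,d\mu_i\Big).
\end{equation}
A family of admissible parameters is \emph{Borel} if its finite-dimensional entries are Borel functions and the $\mu_i$ are Borel kernels.
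\end{definition}

These are the conditions of \cite{DFS}. The triple $(\alpha_0,\gamma_0,\mu_0)$ is called $(a,c,m)$ there and in \cite{KF}. For an admissible $\theta$ we put
\begin{align*}
\A^\theta g(y)&=\ip{b+\beta y}{\nabla g(y)}+\sum_{i\in I_0}y_i\,\B_i^\theta g(y),\\
\B_i^\theta g(y)&=\tr\big(\alpha_i\nabla^2g(y)\big)-\gamma_ig(y)+\int\big(g(y+\xi)-g(y)-\ip{\nabla_{J(i)}g(y)}{\chi_{J(i)}(\xi)}\big)\mu_i(d\xi).
\end{align*}
By \cite[Theorem~2.7]{DFS}, the restriction of $\A^\theta$ to $C_c^\infty(D)$ extends to the generator of a Feller semigroup on $C_0(D)$. Taylor's formula gives
\begin{equation}\label{eq:Bbound}
|\B_i^\theta g(y)|\le C\|\theta\|\,[g](y),\qquad [g](y):=\sup_{\xi\in D}\max_{|\nu|\le2}|\partial^\nu g(y+\xi)|.
\end{equation}
Let $g\in C_c^\infty(D)$ vanish for $|y|>r$. Then $[g](y)=0$ for $|y_I|>r$, so \eqref{eq:Bbound} and dominated convergence yield
\begin{equation}\label{eq:Abound}
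\A^\theta g\in C_0(D),\qquad \|\A^\theta g\|_\infty\le C_r\|\theta\|\,\|g\|_{C^2}.
\end{equation}
For $u\in\U$ we have $\A^\theta e_u(y)=(F(\theta,u)+\ip{R(\theta,u)}{y})e_u(y)$, where
\[
F(\theta,u)=\ip bu+\B_0^\theta e_u(0),\quad R_i(\theta,u)=(\beta^\top u)_i+\B_i^\theta e_u(0)\ \ (i\in I),\quad R_J(\theta,u)=\beta_{JJ}^\top u_J.
\]
These functions are continuous in $u\in\U$ and satisfy
\begin{equation}\label{eq:FRbound}
|F(\theta,u)|+|R(\theta,u)|\le C\|\theta\|(1+|u|^2),\qquad \re F(\theta,u)\le0.
\end{equation}
By uniqueness in the L\'evy--Khintchine formula, $R(\theta,\cdot)$ determines the linear part of $\theta$.

\paragraph*{The generator of $X$}
Let $\genX$ be a linear map from a subspace $\mathcal D^X\subset C_b(E)$ to the Borel functions on $E$. A probability measure on $\Sk(E)$ \emph{solves the martingale problem for $\genX$} if for every $f\in\mathcal D^X$ the integral in
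\[
M^f_t=f(X_t)-f(X_0)-\int_0^t\genX f(X_s)\,ds
\]
converges absolutely for all $t$, almost surely, and $M^f$ is a local martingale. As $f$ is bounded, one can always localize at the times when $\int_0^\cdot|\genX f(X_s)|ds$ reaches $k$. Hence mixtures of solutions are solutions, and the local martingale property passes from a larger filtration to that of $X$.

We call a martingale problem \emph{well-posed} if it has exactly one solution for each initial law, and the solution started at a point is a Borel function of that point. We then denote the solution for $\genX$ started at $x$ by $\Pp^X_x$. For instance, any core of the generator of a conservative Feller semigroup gives a well-posed problem, see \cite[Theorems~4.2.7 and~4.4.1]{EK}.

\paragraph*{The generator of $(X,Y)$}
From now on $(\theta(x))_{x\in E}$ is a Borel family of admissible parameters. For $f\in\mathcal D^X$ and $g\in C_c^\infty(D)$ let
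\[
\gen(f\otimes g)(x,y)=g(y)\genX f(x)+f(x)\A^{\theta(x)}g(y),\qquad
N^g_t=g(Y_t)-g(Y_0)-\int_0^t\A^{\theta(X_s)}g(Y_s)\,ds.
\]

\begin{definition}\label{def:MP}
A probability measure on $\Sk(E)\times\Sk(D^\Delta)$ \emph{solves the martingale problem for $\gen$} if, for all such $f$ and $g$, the integrals in $M^f$ and $N^g$ converge absolutely, almost surely, and
\[
M^f,\qquad N^g,\qquad f(X_t)g(Y_t)-\int_0^t\gen(f\otimes g)(X_s,Y_s)\,ds
\]
are local martingales. We then call $(X,Y)$ an MMAP.
\end{definition}

Here $X$ lives on after the death of $Y$, whereas in \cite{KF} both are sent to the cemetery together. Proposition~\ref{prop:killed} shows that our uniqueness result covers that convention as well.

\section{The Martingale Problem}\label{sec:MP}

\subsection{A deterministic environment}

An \emph{integrable path} is a Borel family $(\theta_r)_{r\ge0}$ of admissible parameters with $\int_0^t\|\theta_r\|dr<\infty$ for all $t$. Its generalized Riccati equations are
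\begin{equation}\label{eq:Riccati}
\psi_{s,t}(u)=u+\int_s^tR(\theta_r,\psi_{r,t}(u))\,dr,\qquad \phi_{s,t}(u)=\int_s^tF(\theta_r,\psi_{r,t}(u))\,dr,\qquad 0\le s\le t.
\end{equation}
The following lemma rests on the estimates of \cite[Section~6]{DFS}. It is proved in the appendix.

\begin{lemma}\label{lem:Riccati}
For $u\in\U^\circ$, equation \eqref{eq:Riccati} has a unique continuous solution $\psi_{\cdot,t}(u)$ with values in $\U^\circ$. Its $J$-part is $\Gamma_{s,t}u_J$, for a real invertible matrix $\Gamma_{s,t}$ not depending on $u$. If $|u|\le K$ and $\int_s^t\|\theta_r\|dr\le K$, then
\[
|\psi_{s,t}(u)|+|\Gamma_{s,t}^{-1}|\le C_K,\qquad \re\psi_{s,t}(u)_i\le\re u_i/C_K\quad(i\in I),
\]
where $C_K$ depends only on $K$ and $n$.
\end{lemma}

\begin{proposition}\label{prop:frozen}
For every integrable path and every $y\in D^\Delta$ there is exactly one law $\Q_y$ on $\Sk(D^\Delta)$ under which $Y_0=y$ and $g(Y_t)-\int_0^t\A^{\theta_r}g(Y_r)dr$ is a martingale for all $g\in C_c^\infty(D)$. Under this law $Y_t=\Delta$ for $t\ge\zeta$, and
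\begin{equation}\label{eq:frozen}
\E^{\Q_y}[e_u(Y_t)\mid Y_r,\,r\le s]=e^{\phi_{s,t}(u)}e_{\psi_{s,t}(u)}(Y_s),\qquad u\in\U^\circ,\ s\le t.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Existence.} For $p\in\N$ let $c_p(r)$ be the cell $[j/p,(j+1)/p)$ that contains $r$, and put $\theta^p_r=p\int_{c_p(r)}\theta_s\,ds$. These averages are admissible, $\A^{\theta}$ is linear in $\theta$, and the functions $r\mapsto\|\theta^p_r\|$ are uniformly integrable on bounded intervals. Concatenating ordinary affine processes gives a solution $Y^p$ for the path $\theta^p$. The martingale property for $g$ and $g^2$, together with \eqref{eq:Abound}, gives
\[
\E\big[(g(Y^p_{t+h})-g(Y^p_t))^2\mid Y^p_r,\,r\le t\big]\le C_g\int_t^{t+h}\|\theta^p_r\|\,dr.
\]
Since $D^\Delta$ is compact, $(Y^p)$ is tight by \cite[Theorems~3.8.6 and~3.9.1]{EK}. Along a subsequence we may assume that $Y^p\to Y$ almost surely in $\Sk(D^\Delta)$. Exchanging the order of integration in each complete cell, we get
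\[
\int_0^t\A^{\theta^p_r}g(Y^p_r)\,dr=\int_0^t\Big(p\int_{c_p(s)}\A^{\theta_s}g(Y^p_r)\,dr\Big)ds+o(1).
\]
If $Y$ is continuous at $s$, the inner average tends to $\A^{\theta_s}g(Y_s)$, because $\A^{\theta_s}g$ is continuous on $D^\Delta$. It is bounded by $C_g\|\theta_s\|$. So the martingales converge boundedly at all times that are not fixed discontinuities of $Y$. By right-continuity, the law of $Y$ is a solution.

\emph{Step 2: The transform.} Take any solution, fix $t$ and $u\in\U^\circ$, and let $G_s=e^{\phi_{s,t}(u)}e_{\psi_{s,t}(u)}$. Then $|G_s|\le1$ and $\partial_sG_s=-\A^{\theta_s}G_s$ in the integrated sense. Choose $\rho\in C_c^\infty(\R^n)$ with $0\le\rho\le1$ and $\rho=1$ on the unit ball. Put $\rho_k=\rho(\cdot/k)$ and $H_s=\rho_kG_s$. For a partition $(t_j)$ of $[s,t]$, the increment $H_t(Y_t)-H_s(Y_s)$ has the same conditional expectation at time $s$ as
\[
\sum_j\int_{t_j}^{t_{j+1}}\big(-\rho_k\A^{\theta_r}G_r(Y_{t_{j+1}})+\A^{\theta_r}H_{t_j}(Y_r)\big)dr .
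\]
The integrand is bounded by $C_k\|\theta_r\|$, the path of $Y$ is right-continuous, and $r\mapsto H_r$ is continuous in $C^2$. Hence, as the mesh tends to zero, the sum converges boundedly to $\int_s^t\varepsilon_k(r,Y_r)dr$, where
\[
\varepsilon_k(r,\cdot)=\A^{\theta_r}(\rho_kG_r)-\rho_k\A^{\theta_r}G_r=G_r\ip{b_r+\beta_ry}{\nabla\rho_k}+\sum_{i\in I_0}y_i\big(\B^{\theta_r}_i(\rho_kG_r)-\rho_k\B^{\theta_r}_iG_r\big).
\]
We have $(1+|y|)|\nabla\rho_k(y)|\le C$. By Lemma~\ref{lem:Riccati}, $[G_r](y)+[\rho_kG_r](y)\le Ce^{-\delta|y_I|}$ for some $\delta>0$. So \eqref{eq:Bbound} gives $|\varepsilon_k(r,y)|\le C\|\theta_r\|$, with $C$ independent of $k$, $r$ and $y$. For fixed $y\in D$ and $k>|y|$,
\[
\varepsilon_k(r,y)=\sum_{i\in I_0}y_i\int(\rho_k(y+\xi)-1)G_r(y+\xi)\,\mu_{i,r}(d\xi),
\]
which tends to zero. Letting $k\to\infty$ proves \eqref{eq:frozen}.

\emph{Step 3: Uniqueness and absorption.} The set $\U^\circ$ is closed under addition. Iterating \eqref{eq:frozen} therefore determines the expectation of every finite product $\prod_je_{u_j}(Y_{t_j})$ with $u_j\in\U^\circ$. These products form a multiplicative class, closed under conjugation, that generates the Borel sets of $\Sk(D^\Delta)$. Uniqueness follows.

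The times $\tau_k=\inf\{t:|Y_t|>k\}$ increase to $\zeta$. For $g\in C_c^\infty(D)$, optional stopping shows that $\E[g(Y_{t\wedge\zeta})-g(Y_{t\wedge\tau_k})]\to0$. The limit equals $\E[g(Y_\zeta);\zeta\le t]$, so $Y_\zeta=\Delta$ on $\{\zeta<\infty\}$. Thus $Y_{\cdot\wedge\zeta}$ is again a solution, and by uniqueness it has the law of $Y$.
\end{proof}

\subsection{A random environment}

Let $\Omega_*$ be the Borel set of all $\omega\in\Sk(E)$ for which $r\mapsto\theta(\omega_r)$ is an integrable path. For $\omega\in\Omega_*$ we denote the objects above by $\phi_{s,t}(u;\omega)$, $\psi_{s,t}(u;\omega)$ and $\Q^\omega_y$.

\begin{lemma}\label{lem:meas}
For $B\in\sigma(Y_r,r\le t)$, the map $(\omega,y)\mapsto\Q^\omega_y(B)$ on $\Omega_*\times D^\Delta$ is measurable with respect to $y$ and $(\omega_r)_{r\le t}$.
\end{lemma}

\begin{proof}
Let $|u|\le K$ and restrict to paths with $\int_0^t\|\theta(\omega_r)\|dr\le K$. The matrix $\Gamma_{s,t}$ is the limit of Picard iterates. For $u$ in a compact subset of $\U^\circ$, the $I$-part of $\psi_{s,t}(u;\omega)$ stays in a fixed compact convex subset of $\{\re u_I<0\}$. Composing $R_I$ with the projection onto this set makes it globally Lipschitz in $u_I$, with constant $C\|\theta\|$ (see the proof of Lemma~\ref{lem:Riccati}). So the $I$-part is also a limit of Picard iterates. Hence $\psi_{s,t}$ and $\phi_{s,t}$ are jointly measurable in $u$ and $(\omega_r)_{r\le t}$. By \eqref{eq:frozen} the claim holds for the products in Step~3 above, and the monotone class theorem completes the proof.
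\end{proof}

\begin{lemma}\label{lem:orth}
In Definition~\ref{def:MP}, the third process may be replaced by $M^fN^g$.
\end{lemma}

\begin{proof}
Let $M^f$ and $N^g$ be local martingales. By integration by parts, both the third process and $M^fN^g$ differ from $[M^f,N^g]$ by a local martingale.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\Pi$ solve the martingale problem for $\genX$ and satisfy \eqref{eq:I}, and let $\nu$ be a probability kernel from $E$ to $D^\Delta$. Then $\Pi(d\omega)\int\nu(\omega_0,dy)\,\Q^\omega_y(d\omega')$ solves the martingale problem for $\gen$.
\end{proposition}

\begin{proof}
Let $M$ and $N$ be $M^f$ and $N^g$, stopped when $\int_0^\cdot(|\genX f|+\|\theta\|)(X_r)dr$ reaches $k$. Both are bounded, and these stopping times tend to infinity with $k$. Let $s<t$ and let $H$ be bounded and $\F^0_s$-measurable.

Given $X$, the stopping time is deterministic, so $N$ is a martingale under the conditional law. Hence $\E[H(N_t-N_s)]=\E[HM_t(N_t-N_s)]=0$. By Lemma~\ref{lem:meas}, $\E[H\mid X]$ and $\E[HN_s\mid X]$ are functions of $(X_r)_{r\le s}$. Hence $\E[H(M_t-M_s)]=\E[HN_s(M_t-M_s)]=0$. Thus $M$, $N$ and $MN$ are martingales, and Lemma~\ref{lem:orth} applies.
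\end{proof}

The converse is the central step, and it does not require \eqref{eq:I}. Put
\[
\sigma_k=\inf\Big\{t:\int_0^t\|\theta(X_r)\|\,dr\ge k\Big\},\qquad\text{so that}\quad\int_0^{\sigma_k}\|\theta(X_r)\|\,dr\le k.
\]

\begin{proposition}\label{prop:cond}
Let the martingale problem for $\genX$ be well-posed, and let $\Pp$ solve the one for $\gen$.
\begin{enumerate}
\item[(i)] Given $(X_0,Y_0)$, the process $X$ has law $\Pp^X_{X_0}$.
\item[(ii)] Given $(X,Y_0)$, the process $Y_{\cdot\wedge\sigma_k}$ has the law from Proposition~\ref{prop:frozen} for the integrable path $r\mapsto\theta(X_r)\ind{r<\sigma_k}$, started at $Y_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $B\in\F^0_0$ has positive probability, then $X$ solves the martingale problem for $\genX$ under $\Pp(\cdot\mid B)$. So it has law $\int\Pp^X_x\,\Pp(X_0\in dx\mid B)$ under this measure, which proves (i).

For (ii), fix $g\in C_c^\infty(D)$ and put $N=N^g_{\cdot\wedge\sigma_k}$, a bounded martingale by \eqref{eq:Abound}. Let $s<t$ and let $H$ be bounded, real and $\F^0_s$-measurable. For small $\epsilon>0$,
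\[
L_r=1+\epsilon H(N_{r\wedge t}-N_{r\wedge s})
\]
is a bounded martingale with $L_0=1$ and $L\ge1/2$. For $f\in\mathcal D^X$, the bracket $[M^f,L]$ is the integral of the bounded predictable process $\epsilon H1_{(s,t]}1_{[0,\sigma_k]}$ with respect to $[M^f,N^g]$. By Lemma~\ref{lem:orth} it is a local martingale, and therefore so is $M^fL$. Consequently $M^f$ is a local martingale under $\Pp'=L_t\cdot\Pp$.

Thus $X$ solves the martingale problem for $\genX$ under both $\Pp$ and $\Pp'$, with the same initial law. The two laws of $X$ must agree, that is,
\[
\E[\Xi(X)\,H\,(N_t-N_s)]=0\quad\text{for all bounded Borel }\Xi.
\]
Since $H$ may contain a bounded function of $Y_0$ as a factor, $\E[H(N_t-N_s)\mid X,Y_0]=0$.

We apply this to rational $s<t$, to the indicators $H$ of a countable algebra generating $\sigma(Y_r,r\le s)$, and, for each ball of integer radius, to a countable $C^2$-dense set of test functions $g$ supported in that ball. By \eqref{eq:Abound} and right-continuity, outside one null set all the processes $N^g_{\cdot\wedge\sigma_k}$ are martingales under the regular conditional law given $(X,Y_0)$. The uniqueness in Proposition~\ref{prop:frozen} gives (ii).
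\end{proof}

\section{Well-Posedness and Transform Formula}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $(\theta(x))_{x\in E}$ be a Borel family of admissible parameters, and suppose that \eqref{eq:I} holds under every solution of the martingale problem for $\genX$. Then the martingale problem for $\gen$ is well-posed if and only if the one for $\genX$ is. In this case the solution started at $(x,y)$ is
\begin{equation}\label{eq:solution}
\Pp_{x,y}(d\omega,d\omega')=\Pp^X_x(d\omega)\,\Q^\omega_y(d\omega'),
\end{equation}
and $(X,Y)$ is a strong Markov process.
\end{theorem}

\begin{proof}
Suppose that the problem for $\genX$ is well-posed. Proposition~\ref{prop:lift} gives a solution for $\gen$ with any initial law, and \eqref{eq:solution} is Borel in $(x,y)$ by Lemma~\ref{lem:meas}. Let $\Pp$ be any solution. By \eqref{eq:I} we have $\sigma_k\uparrow\infty$, and by \eqref{eq:frozen} the law $\Q_y$ up to time $t$ depends only on the parameters up to time $t$. So Proposition~\ref{prop:cond} shows that $Y$ has law $\Q^X_{Y_0}$ given $(X,Y_0)$, and that $\Pp$ is the mixture of the measures \eqref{eq:solution} over its initial law.

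Conversely, suppose that the problem for $\gen$ is well-posed. The $X$-marginals of its solutions give existence and measurability for $\genX$. By Proposition~\ref{prop:lift} with $\nu=\delta_0$, two different solutions for $\genX$ with the same initial law would lift to two different solutions for $\gen$ with the same initial law.

Finally, let $\tau$ be a finite stopping time and let $B\in\F_\tau$ have positive probability. Write $Z=(X,Y)$. Under $\Pp(\cdot\mid B)$, the process $Z_{\tau+\cdot}$ solves the martingale problem for $\gen$. Its law is therefore $\int\Pp_z\,\Pp(Z_\tau\in dz\mid B)$, which is the strong Markov property.
\end{proof}

\begin{theorem}\label{thm:transform}
Let the martingale problem for $\genX$ be well-posed and let \eqref{eq:I} hold. For $(x,y)\in E\times D$, $t\ge0$ and $u\in\U$,
\begin{equation}\label{eq:transform}
\E_{x,y}[e_u(Y_t)\mid X]=\exp\big(\phi_{0,t}(u;X)+\ip{\psi_{0,t}(u;X)}{y}\big).
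\end{equation}
For $u\notin\U^\circ$, the pair $(\phi,\psi)$ is the limit as $\epsilon\downarrow0$ of the solutions for $u-\epsilon\mathbf 1_I$, where $\mathbf 1_I$ is the indicator vector of $I$. This limit exists and solves \eqref{eq:Riccati}.
\end{theorem}

\begin{proof}
For $u\in\U^\circ$ combine \eqref{eq:frozen} and \eqref{eq:solution}. Otherwise fix $\omega\in\Omega_*$. By Lemma~\ref{lem:Riccati} and \eqref{eq:FRbound}, the solutions for $u-\epsilon\mathbf 1_I$, $0<\epsilon\le1$, are uniformly bounded and equicontinuous in $s$. Every uniform limit point solves \eqref{eq:Riccati}, by dominated convergence. For each $s\le t$ and $y\in D$, apply \eqref{eq:frozen} to the parameter path shifted by $s$. It represents $\exp(\phi_{s,t}+\ip{\psi_{s,t}}y)$ as an expectation of $e_{u-\epsilon\mathbf 1_I}$, which converges as $\epsilon\downarrow0$. As $D$ has interior points, all limit points have the same $\psi$, and hence the same $\phi$. Now pass to the limit in \eqref{eq:transform}.
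\end{proof}

\paragraph*{Comments}
If the linear part is constant, then $\psi_{s,t}(u)=\psi(t-s,u)$ is deterministic. Taking expectations in \eqref{eq:transform} gives \eqref{eq:product} with
\begin{equation}\label{eq:varphi}
\varphi(t,x;u)=\E^X_x\Big[\exp\int_0^tF\big(\theta(X_s),\psi(t-s,u)\big)ds\Big].
\end{equation}
This is the formula of \cite{KF}, now without boundedness or Feller assumptions.

For $u\notin\U^\circ$ the Riccati equation can have several solutions, as for $R(u)=-\sqrt{-u}$ at $u=0$. This does not happen if $\sum_{i\in I}\int_{D\setminus Q_0}|\xi_I|\,\mu_i(X_r,d\xi)$ is locally integrable in $r$. Indeed, differentiation under the integral then shows that $R$ is Lipschitz in $u_I$ on bounded subsets of $\U$, with a locally integrable constant. If moreover all $\gamma_i$ vanish, then $\phi_{0,t}(0)=0$ and $\psi_{0,t}(0)=0$, so $\zeta=\infty$ almost surely.

\medskip
We now show that \eqref{eq:I} is the weakest possible condition on the size of the parameters, for every environment and every state space $D$.

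\begin{theorem}\label{thm:optimal}
Let the martingale problem for $\genX$ be well-posed, and let $\kappa:E\to[0,\infty)$ be Borel. The following are equivalent.
\begin{enumerate}
\item[(a)] $\int_0^t\kappa(X_s)ds<\infty$ holds $\Pp^X_x$-almost surely, for all $x$ and $t$.
\item[(b)] The martingale problem for $\gen$ is well-posed for every Borel family with $\|\theta(\cdot)\|\le\kappa$.
\end{enumerate}
If (a) fails at $x$, there is a family with $\|\theta(\cdot)\|=\kappa$ for which no solution starts at $(x,y)$, for any $y\in D$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (a) implies (b), so it remains to prove the last statement. Let $\mathbf e$ be the first unit vector, and let $\theta_*$ be the admissible parameter with
\[
\A^{\theta_*}g(y)=c\big(g(y+\mathbf e)-g(y)-y_1\partial_1g(y)\big),
\]
where $c>0$ is chosen so that $\|\theta_*\|=1$. The first coordinate of the corresponding process $Y^*$ jumps by one at rate $c$ and decays at rate $c$, and the other coordinates are constant. Hence $\E|Y^*_r|\le|y|+1$ for all $r$.

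Put $\theta(\cdot)=\kappa(\cdot)\theta_*$ and suppose that a solution starts at $(x,y)$. Let $\Lambda_t=\int_0^t\kappa(X_s)ds$ and $\sigma=\lim_k\sigma_k=\inf\{t:\Lambda_t=\infty\}$. Choose $t$ with $\Pp(\sigma\le t)>0$. By Proposition~\ref{prop:cond}, given $X$, the variable $Y_{t\wedge\sigma_k}$ is distributed as $Y^*$ at time $\Lambda_{t\wedge\sigma_k}$. Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\liminf_k|Y_{\sigma_k}|<\infty\quad\text{almost surely on }\{\sigma\le t\}.
\end{equation}

For each $z\in D$ there is a test function $g$ such that $|\A^{\theta_*}g|$ is bounded below near $z$: let $g$ vanish near $z$ and equal one at $z+\mathbf e$. Countably many such neighbourhoods cover $D$, and $\kappa(X_s)|\A^{\theta_*}g(Y_s)|$ is locally integrable by the definition of a solution. So the following holds almost surely, simultaneously for all $r$. If $Y_{r-}\in D$, then $\kappa(X)$ is integrable on a left neighbourhood of $r$. If $Y_r\in D$, then it is integrable on a right neighbourhood of $r$.

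Now work on $\{\sigma\le t\}$. If $\Lambda_\sigma=\infty$, then $\sigma_k<\sigma$ for all $k$. So $Y_{\sigma-}\in D$ by \eqref{eq:fatou}, which forces $\Lambda_\sigma<\infty$. If $\Lambda_\sigma<\infty$, then $\sigma_k=\sigma$ for large $k$. So $Y_\sigma\in D$, which forces $\Lambda_r<\infty$ for some $r>\sigma$. Both cases are contradictory.
\end{proof}

\begin{example}
Uniqueness can also fail without \eqref{eq:I}. Let $E=D=\R$, $X_t=X_0+t$ and $\beta(x)=\ind{x>0}/x$, with all other entries zero. For every $\lambda\in\R$, the path $(t,\lambda t)$ is a solution started at $(0,0)$.
\end{example}

When only the constant part is modulated, as in \cite{KF}, condition \eqref{eq:I} is necessary for each individual family, provided one asks for a solution with infinite lifetime.

\begin{proposition}
Suppose that the linear part of $\theta(x)$ does not depend on $x$. Under every solution of the martingale problem for $\gen$, almost surely $\int_0^t\|\theta(X_s)\|ds<\infty$ for all $t<\zeta$.
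\end{proposition}

\begin{proof}
Let $\theta^0$ be $\theta$ with its linear part set to zero. By \eqref{eq:Abound}, $\A^{\theta^0(X_s)}g(Y_s)$ is locally integrable for every test function $g$, and $Y$ is bounded on $[0,t]$ for $t<\zeta$. It is therefore enough to find, for each $r$, finitely many test functions $g$ with $\|\theta^0\|\le C_r\sum_g|\A^{\theta^0}g(y)|$ for $|y|\le r$.

Take $\rho\in C_c^\infty(D)$ equal to one on $\{|z|\le r+\sqrt n\}$, and let $g_k(z)=z_k\rho(z)$ for $0\le k\le n$. For $|y|\le r$,
\[
\sum_k\big(\A^{\theta^0}g_k^2-2g_k\A^{\theta^0}g_k\big)(y)=2\tr\alpha_0+\gamma_0(1+|y|^2)+\int\sum_k\big(g_k(y+\xi)-g_k(y)\big)^2\mu_0(d\xi).
\]
The integrand equals $|\xi|^2$ on $Q_0$. Outside $Q_0$ it is bounded below by compactness, because $\rho(z)(1,z)=(1,y)$ forces $z=y$. This controls $\alpha_0$, $\gamma_0$ and $\int(|\xi|^2\wedge1)d\mu_0$. Up to an error of at most $C_r(\gamma_0+\mu_0(D\setminus Q_0))$, the number $\A^{\theta^0}g_k(y)$ equals $b_k$ for $k\in J$, and equals the sum of the nonnegative terms $b_k$ and $\int\chi_k\,d\mu_0$ for $k\in I$. This controls the rest of $\|\theta^0\|$.
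\end{proof}

\section{Further Properties}\label{sec:further}

In this section the martingale problem for $\genX$ is well-posed and \eqref{eq:I} holds.

\subsection{The product form}

\begin{theorem}\label{thm:product}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are functions $\varphi$ and $\psi$ such that \eqref{eq:product} holds for all $t\ge0$, $(x,y)\in E\times D$ and $u\in\U^\circ$.
\item[(b)] There is $x_*\in E$ such that for every $x$, $\Pp^X_x$-almost surely, $\theta(X_t)$ and $\theta(x_*)$ have the same linear part for almost every $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (b) holds, then $\psi_{s,t}(u;X)$ is almost surely the Riccati solution for $\theta(x_*)$, and (a) follows from \eqref{eq:transform}. Assume (a). Fix $u\in\U^\circ$, $y\in D$, $t>0$ and $x$, and work under $\Pp^X_x$. For $p\in\N$ and $1\le j\le pt$ let $t_j=j/p$ and
\[
\eta_j(y)=\exp\big(\phi_{t_{j-1},t_j}(u;X)+\ip{\psi_{t_{j-1},t_j}(u;X)-u}{y}\big)-1,\qquad S_p(y)=\sum_j\E[\eta_j(y)\mid\F_{t_{j-1}}].
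\]

\emph{Step 1: The limit of $S_p(y)$.} We have $|\eta_j(y)|\le1+e^{|u||y|}$. Let $\lambda_j=\int_{t_{j-1}}^{t_j}\|\theta(X_r)\|dr$. By \eqref{eq:I}, $\max_j\lambda_j\to0$ and $\sum_j\lambda_j$ stays bounded. If $\lambda_j\le1$, then Lemma~\ref{lem:Riccati} and \eqref{eq:FRbound} bound $|\phi_{r,t_j}|+|\psi_{r,t_j}-u|$ by $C\lambda_j$ for $r\in[t_{j-1},t_j]$. By \eqref{eq:Riccati} and dominated convergence, almost surely
\[
\sum_j|\eta_j(y)|^2\to0,\qquad \sum_j\eta_j(y)\to S(y):=\int_0^t\big(F(\theta(X_r),u)+\ip{R(\theta(X_r),u)}y\big)dr.
\]
Stop the martingale with differences $\eta_j(y)-\E[\eta_j(y)\mid\F_{t_{j-1}}]$ when the partial sums of $|\eta_j(y)|^2$ first exceed one. The probability of stopping tends to zero. The second moment of the stopped martingale is at most $\E[C\wedge\sum_j|\eta_j(y)|^2]$, which also tends to zero. Hence $S_p(y)\to S(y)$ in probability.

\emph{Step 2: Use of (a).} Put $q_p(y)=\exp\ip{\psi(1/p,u)-u}y$. The Markov property of $X$, formula \eqref{eq:transform} and (a) give
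\[
\E[1+\eta_j(y)\mid\F_{t_{j-1}}]=q_p(y)\,\E[1+\eta_j(0)\mid\F_{t_{j-1}}].
\]
Summing over $j$, we obtain $S_p(y)-S_p(0)=(q_p(y)-1)(\lfloor pt\rfloor+S_p(0))$. By Step~1,
\[
p\,(q_p(y)-1)\to\frac1t\int_0^t\ip{R(\theta(X_r),u)}y\,dr\quad\text{in probability.}
\]
The left side is a sequence of numbers that depends on neither $x$ nor $t$. Letting $y$ run through the unit vectors, we find $\ell(u)\in\C^n$ such that $\int_0^tR(\theta(X_r),u)dr=t\,\ell(u)$, $\Pp^X_x$-almost surely, for all $x$ and $t$.

Let $V$ be a countable dense subset of $\U^\circ$, and let $E_*$ be the set of points $x'$ with $R(\theta(x'),\cdot)=\ell$ on $V$. Taking $t$ rational shows that almost surely $X_r\in E_*$ for almost every $r$. By continuity, all points of $E_*$ have the same function $R$ on $\U$, and hence the same linear part. Any $x_*\in E_*$ satisfies (b).
\end{proof}

\begin{example}
It matters that $\psi$ in (a) does not depend on $x$. Let $X$ be a standard Cauchy process, $D=\R_+\times\R$ and $\beta_{21}(x)=x$, with all other entries zero. Then $Y_t=(y_1,\,y_2+y_1\int_0^tX_sds)$, and for $u=(u_1,iq)$,
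\[
\E_{x,y}[e_u(Y_t)]=\exp\big((u_1+iqxt-|q|t^2/2)\,y_1+iqy_2\big).
\]
This is exponential-affine in $y$, although the linear part is modulated.
\end{example}

\subsection{Feller property}

\begin{proposition}\label{prop:feller}
Let $X$ be a conservative Feller process on a locally compact space $E$, and let $\|\theta(\cdot)\|$ be locally bounded. Suppose that $(x,u)\mapsto(F,R)(\theta(x),u)$ is continuous at every point of $E_c\times\U^\circ$, where $E_c$ is a Borel set such that, for every $x$, $\Pp^X_x(X_t\in E_c)=1$ for almost every $t$. Then $P_th(x,y)=\E_{x,y}[h(X_t,Y_t);t<\zeta]$ is a Feller semigroup on $C_0(E\times D)$.
\end{proposition}

\begin{proof}
By right-continuity, $P_th\to h$ pointwise as $t\downarrow0$. By \cite[Proposition~III.2.4]{RY}, it remains to show that $P_t$ preserves $C_0(E\times D)$. As in \cite[Section~8]{DFS}, we use functions of the form
\[
g(y)=\int e_{(v,iq)}(y)\,\hat g(q)\,dq,\qquad v\in(-\infty,0)^m,\quad\hat g\in C_c(\R^{n-m}).
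\]
By the Stone--Weierstrass theorem, the products $f\otimes g$ with $f\in C_0(E)$ span a dense subspace. We have $P_t(f\otimes g)(x,y)=\E^X_x[f(X_t)G(X,y)]$, where
\[
G(\omega,y)=\int\exp\big(\phi_{0,t}(v,iq;\omega)+\ip{\psi_{0,t}(v,iq;\omega)}y\big)\hat g(q)\,dq,\qquad G(\omega,\Delta)=0.
\]
This expectation is bounded by $\|g\|_\infty\E^X_x|f(X_t)|$, which vanishes as $x\to\infty$. So it suffices to prove that it is continuous on $E\times D^\Delta$.

Let $(x^k,y^k)\to(x,y)$. By \cite[Theorem~4.2.5]{EK} and Skorokhod's representation, we can realize $\Pp^X_{x^k}$ and $\Pp^X_x$ by processes with $X^k\to X$ almost surely in $\Sk(E)$. Then, almost surely, $X^k_t\to X_t$, the paths up to time $t$ lie in one compact set, and $X^k_r\to X_r\in E_c$ for almost every $r$. For $u\in\U^\circ$, the functions $\psi_{\cdot,t}(u;X^k)$ are equicontinuous and take values in a compact subset of $\U^\circ$. Every limit point solves \eqref{eq:Riccati} for $X$. Hence $\psi_{\cdot,t}(u;X^k)$ and $\phi_{\cdot,t}(u;X^k)$ converge to their counterparts for $X$.

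If $y\in D$, then $G(X^k,y^k)\to G(X,y)$ by dominated convergence. If $y=\Delta$, we pass to a subsequence along which either $|y^k_I|\to\infty$, or $y^k_I$ converges and $|y^k_J|\to\infty$. In the first case $G(X^k,y^k)\to0$ by the bound on $\re\psi$ in Lemma~\ref{lem:Riccati}. In the second case,
\[
G(X^k,y^k)=\int a_k(q)\,e^{i\ip q{\Gamma_{0,t}(X^k)^\top y^k_J}}dq,
\]
where $a_k$ converges in $L^1$ and $|\Gamma_{0,t}(X^k)^\top y_J^k|\to\infty$ by Lemma~\ref{lem:Riccati}. The Riemann--Lebesgue lemma gives $G(X^k,y^k)\to0$. Bounded convergence finishes the proof.
\end{proof}

For the strongly $x$-admissible parameters of \cite{KF} one may take $E_c=E$. Indeed, the finite measures $w_0\,\mu_0(x,\cdot)$ are then weakly continuous in $x$ and do not charge the origin, and the jump term of $F$ is their integral against a function that is continuous in $(u,\xi)$ for $\xi\ne0$ and bounded locally uniformly in $u$. So the first moment condition in \cite[Section~5.1]{KF} is not needed for the Feller property. Neither is continuity everywhere: if $X$ is a Brownian motion, the coefficients may jump across a Lebesgue null set.

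\section{Applications in Mathematical Finance}\label{sec:appl}

\paragraph*{A short rate with modulated speed and volatility}
Consider
\[
dr_t=\big(\bar b(X_t)-\bar k(X_t)r_t\big)dt+\bar s(X_t)\sqrt{r_t}\,dW_t,\qquad \bar b\ge0,
\]
with $W$ independent of $X$. Then $Y=(r,\int_0^\cdot r_sds)$ is an MMAP on $\R_+^2$, and \eqref{eq:I} asks that $\bar b+|\bar k|+\bar s^2$ be locally integrable along $X$. If $X$ is a one-dimensional Brownian motion, local Lebesgue integrability is enough, by the occupation times formula. Theorem~\ref{thm:transform} with $u=(0,-1)$ gives the bond price
\[
\E\big[e^{-\int_0^tr_sds}\big]=\E^X_x\big[e^{-B_0r_0-\int_0^t\bar b(X_s)B_sds}\big],\qquad B_s=\int_s^t\big(1-\bar k(X_v)B_v-\tfrac12\bar s(X_v)^2B_v^2\big)dv.
\]
Only $X$ has to be simulated, with one scalar ODE solved per path. That a switching volatility of variance obstructs the reduction to a single Riccati equation is noted for the Heston model in \cite{Cot}. Theorem~\ref{thm:product} shows that, in the present model, \eqref{eq:product} is lost precisely when $(\bar k,\bar s^2)$ is not constant along $X$.

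\paragraph*{An unbounded volatility factor}
Let $X$ be an Ornstein--Uhlenbeck process, and let the log price satisfy $dY_t=-\frac12e^{2X_t}dt+e^{X_t}dW_t$, again with $W$ independent of $X$. Only the constant part is modulated, but it is unbounded, so the model lies outside \cite{KF}. Since $e^{2x}$ is locally bounded, \eqref{eq:product} and \eqref{eq:varphi} hold, and $(X,Y)$ is Feller by Proposition~\ref{prop:feller}. The same is true after adding Cauchy jumps to $Y$ with intensity $e^{X_t}$, although these have no first moment.

\appendix
\section{Additional Proofs and Results}

\begin{proof}[Proof of Lemma~\ref{lem:Riccati}]
The $J$-part of \eqref{eq:Riccati} is a linear equation with real coefficients. This gives $\Gamma_{s,t}$, and Gronwall's lemma bounds it and its inverse. The function $R_I(\theta,\cdot)$ is holomorphic in $u_I$ on $\{\re u_I<0\}$. By \eqref{eq:FRbound} and Cauchy's estimates, it is Lipschitz in $u_I$ on compact convex subsets of $\U^\circ$, with constant $C\|\theta\|$. So there is a unique maximal solution in $\U^\circ$. We claim that for $i\in I$ and $u\in\U$, with $v=\re u$,
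\begin{align}
\re\big(\bar u_iR_i(\theta,u)\big)&\le C\|\theta\|(1+|u_J|^2)(1+|u_I|^2),\label{eq:est1}\\
\re R_i(\theta,u)&\le C\|\theta\|(|v_i|+v_i^2).\label{eq:est2}
\end{align}
Granting this, Gronwall's lemma and \eqref{eq:est1} bound $|\psi_I|$. Then Gronwall's lemma and \eqref{eq:est2} give the bound on $\re\psi_i$. The solution therefore stays in a compact subset of $\U^\circ$ and exists on $[0,t]$.

The rows and columns of $\alpha_i$ with index in $I(i)$ vanish. For \eqref{eq:est2}, we thus have $\re\ip{\alpha_iu}u\le(\alpha_i)_{ii}v_i^2$. Moreover $\re(\beta^\top u)_i\le\beta_{ii}v_i$, and the real part of the integrand in $R_i$ is at most
\[
e^{v_i\xi_i}-1-v_i\chi_i(\xi)\le(|v_i|+v_i^2)\chi_i(\xi)^2.
\]

For \eqref{eq:est1}, note that $\re(\bar u_i(\alpha_i)_{ii}u_i^2)=(\alpha_i)_{ii}|u_i|^2v_i\le0$. The other terms coming from $\alpha_i$, $\beta$, $\gamma_i$ and the jumps outside $Q_0$ are bounded in modulus by the right side of \eqref{eq:est1}. For $\xi\in Q_0\cap D$ put $z_1=u_i\xi_i$, $z_2=\ip{u_J}{\xi_J}$ and $z_3=\ip{u_{I(i)}}{\xi_{I(i)}}$. The integrand in $R_i$ equals
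\[
e^{z_1+z_2}(e^{z_3}-1)+(e^{z_1}-1)(e^{z_2}-1)+(e^{z_2}-1-z_2)+(e^{z_1}-1-z_1).
\]
The first three terms are bounded by $|z_3|+|z_1||z_2|+|z_2|^2\le C(|u_I|+|u_I||u_J|+|u_J|^2)w_i(\xi)$. For the last term and $z_1\neq0$,
\[
\re\big(\bar u_i(e^{z_1}-1-z_1)\big)=\xi_i|u_i|^2\,\re\Big(\frac{e^{z_1}-1}{z_1}-1\Big)\le0,
\]
because $|e^{z_1}-1|\le|z_1|$ when $\re z_1\le0$. This proves \eqref{eq:est1}.
\end{proof}

Our last result deals with the convention of \cite{KF}, in which $X$ dies together with $Y$. For $\mathcal C=C_c^2$, the test functions below belong to the domain used there.

\begin{proposition}\label{prop:killed}
Let $E$ be locally compact, let $\genX$ generate a conservative Feller semigroup with core $\mathcal C$, and let $\|\theta(\cdot)\|$ be bounded. Let $\hat Z=(\hat X,\hat Y)$ be a c\`adl\`ag process in the one-point compactification of $E\times D$, started at $(x,y)$. Assume that it is absorbed at infinity from the first time $\hat\zeta$ at which it or its left limit is there. Suppose that $h(\hat Z_t)-\int_0^t\gen h(\hat Z_s)ds$ is a martingale for all $h=f\otimes g$ with $f\in\mathcal C$ and $g\in C_c^\infty(D)$. Then $\hat Z$ has the law of $(X,Y)$ under $\Pp_{x,y}$, killed at $\zeta$.
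\end{proposition}

\begin{proof}
The martingale property extends to all $f$ in the domain of the generator. It also extends to $f=1$, with $\genX1=0$. To see this, take $h_k\in C_0(E)$ with $0\le h_k\uparrow1$ and put $f_k=(1-\genX)^{-1}h_k$. Then $f_k\to1$ and $\genX f_k\to0$ boundedly and pointwise.

Let $\tau_j=\hat\zeta\wedge\inf\{t<\hat\zeta:|\hat Y_t|>j\}$, so that $\tau_j\uparrow\hat\zeta$, and let $\lambda(x,y)=\sum_{i\in I_0}y_i\gamma_i(x)$. Take $g=\rho_k$ as in the proof of Proposition~\ref{prop:frozen} and let $k\to\infty$. This shows that
\[
S^f_t=f(\hat X_t)\ind{t<\hat\zeta}-\int_0^{t\wedge\hat\zeta}(\genX f-\lambda f)(\hat Z_s)\,ds,
\]
stopped at $\tau_j$, is a martingale. Let $E^\partial$ be $E$ with a point at infinity adjoined. On $\{\tau_j=\hat\zeta<\infty\}$ the limit $\hat X_{\hat\zeta-}$ exists in $E^\partial$, since $\hat Y$ is bounded. Put $\bar X=\hat X$ before $\hat\zeta$ and $\bar X_{\hat\zeta}=\hat X_{\hat\zeta-}$. For $f$ in the domain of the generator, on $[0,\tau_j]$,
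\[
S^f_t-\int_0^tf(\hat X_{s-})\,dS^1_s=f(\bar X_t)-\int_0^t\genX f(\bar X_s)\,ds.
\]
So the right side, stopped at $\tau_j$, is a martingale. On bounded time intervals it is bounded uniformly in $j$. By the upcrossing inequality, applied to a countable dense set of functions $f$, the limit $\hat X_{\hat\zeta-}$ exists in $E^\partial$ on all of $\{\hat\zeta<\infty\}$. We may therefore let $j\to\infty$.

After $\hat\zeta$, continue $\bar X$ as the Feller process started at $\hat X_{\hat\zeta-}$, with $\partial$ absorbing. Then $\bar X$ solves the martingale problem for $\genX$ on $E^\partial$. By \cite[Theorem~4.4.1]{EK} it is the given conservative Feller process, so its paths lie in $\Sk(E)$. Let $\bar Y$ equal $\hat Y$ before $\hat\zeta$ and $\Delta$ from then on. Since $\hat X_{\hat\zeta-}\in E$, this process is c\`adl\`ag in $D^\Delta$, and its lifetime is $\hat\zeta$. The second and third processes in Definition~\ref{def:MP} are constant after $\hat\zeta$, so they remain martingales. Hence $(\bar X,\bar Y)$ solves the martingale problem for $\gen$, and its law is $\Pp_{x,y}$ by Theorem~\ref{thm:main}.
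\end{proof}

\end{document}
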